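\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\vac}{{\bf 1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

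\begin{center}
{\Large\bf A direct construction of twisted modules for\\[3pt]
vertex algebras associated with vertex algebroids}
\end{center}

\begin{abstract}
Li and Yamskulna classified the graded simple twisted modules for the vertex
algebra $V_B$ of a vertex algebroid $B$ in terms of simple modules $U$ for a
Lie algebroid. We give a short proof of their theorem. The twisted module with
degree-zero subspace $U$ is obtained inside $\Hom(V_B,U)$ from a single linear
map $V_B\to\End U$, which is supplied by the P-B-W theorem. The proof needs
neither local systems of twisted vertex operators, nor Zhu algebras, nor the
classification of untwisted modules.
\end{abstract}

\section{Introduction}

In an $\N$-graded vertex algebra $V=\coprod_{n\in\N}V_{(n)}$, the subspace
$A=V_{(0)}$ is a commutative associative algebra. When $A=\C\vac$, the subspace
$V_{(1)}$ is a Lie algebra with an invariant form, and these data give rise to
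an affine vertex algebra. When $A$ is larger, as it is for $\beta\gamma$ systems
and for chiral differential operators, $V_{(1)}$ is a vertex $A$-algebroid.
Gorbounov, Malikov and Schechtman \cite{gms} showed that every vertex
$A$-algebroid $B$ occurs in this way, in a vertex algebra $V_B$ generated by
$A\oplus B$.

Li and Yamskulna determined the graded simple $V_B$-modules in \cite{ly1} and
the twisted ones in \cite{ly2}. Let $g$ be an automorphism of $B$ of order $T$,
with fixed points $A^0$ and $B^0$. The main theorem of \cite{ly2} says that the
$\frac1T\N$-graded simple $g$-twisted $V_B$-modules correspond to the simple
modules $U$ for the Lie $A^0$-algebroid $B^0/A^0\partial A^0$ that satisfy two
explicit conditions. The difficulty is to produce a twisted module from $U$. In
\cite{ly2}, $U$ is induced to a module for a twisted loop algebra. The theory of
local systems of twisted vertex operators \cite{li1} turns this into a twisted
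module for a larger vertex algebra $V_\Lie$. The relations of $V_B$ are then
imposed with the help of results on annihilators, and $U$ is shown to survive
in the quotient. Several steps rest on the untwisted case. Another route passes
through the Zhu algebra \cite{zhu,dlm}, which was computed in \cite{acm} for
$g=1$ under a freeness assumption.

In this paper we reprove the theorem, for all $A$, $B$ and $g$, without any of
this machinery. There are two steps. First, $V_\Lie$ is free of rank one over
the enveloping algebra of a Lie algebra $\n$ which acts on $U$. This gives a map
$\phi:V_\Lie\to\End U$, and the conditions on $U$ say that $\phi$ kills the
relations of $V_B$. Second, for $u\in A\oplus B$ the series $\phi(Y(u,z)v)$ is
an algebraic function of $z$. Expanding it at $z=-1$ instead of $z=0$ defines
twisted vertex operators, and their Jacobi identity is inherited from that of
$V_B$. The module obtained from a simple $U$ is already simple, so no quotient
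has to be taken. Beyond basic formal calculus and the P-B-W theorem, we only
quote the construction of $V_B$ and of the Lie algebroid.

Both steps have precedents. Modules of linear maps on $V$ are Li's regular
representations \cite{li2}. He used them in \cite{li3} to construct $V$-modules
from modules for the Zhu algebra, and the twisted theory is due to Li and Sun
\cite{ls} (see also \cite{yz}). Proposition \ref{pregular} is a variant of their
construction. It needs no conformal vector and its hypothesis can be tested on
generators, which is what lets us bypass the Zhu algebra. We prove it in full.
The use of $\n$ is a genus-zero form of the propagation of vacua for conformal
blocks (\cite{tuy}; see \cite{fs} for orbifolds), and the elements of $\n$ are
residues of the kind that define the twisted Zhu algebra in \cite{dlm}. The
computation in Proposition \ref{ptop} is that of \cite{ly2}, with the cases
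merged.

Section 2 recalls vertex algebroids and the vertex algebra $V_B$. Section 3
contains the construction of the twisted modules and ends with the
classification, Theorem \ref{tmain}.

\section{Preliminaries}

We work over $\C$, write $\N$ for the nonnegative integers, and follow \cite{ll}
for vertex algebras and formal calculus. Enveloping algebras are denoted by
$\cU(\cdot)$. On an $\N$-graded vertex algebra $V$, put $\D v=v_{-2}\vac$ and
$Hv=\D v+(\wt v)v$ for homogeneous $v$. Then
\begin{equation}\label{eH}
H\vac=0,\qquad [H,Y(u,z)]=\Big((1+z)\frac{d}{dz}+\wt u\Big)Y(u,z).
\end{equation}
Let $u,v\in V$ and choose $N\in\N$ with $u_nv=0$ for $n\ge N$. By weak
commutativity,
\begin{equation}\label{eQ}
Q(z_1,z_2):=(z_1-z_2)^NY(u,z_1)Y(v,z_2)=(z_1-z_2)^NY(v,z_2)Y(u,z_1),
\end{equation}
so $Q$ maps $V$ into $V[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. Applying
$\Res_{z_1}z_0^N$ to the Jacobi identity gives
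\begin{equation}\label{eQ2}
Q(z_2+z_0,z_2)=z_0^N\,Y(Y(u,z_0)v,z_2).
\end{equation}

\begin{de}[\cite{gms,br,ly1}]
Let $A$ be a commutative associative algebra with identity $e$. A {\em vertex
$A$-algebroid} is a Leibniz algebra $B$ with a bilinear map $A\times B\to B$, a
Leibniz homomorphism $\pi:B\to\Der A$, a symmetric pairing
$\langle\cdot,\cdot\rangle:B\times B\to A$ and a linear map $\partial:A\to B$,
such that $eb=b$, $\pi\partial=0$ and
\begin{gather*}
a(a'b)-(aa')b=(\pi(b)a)\partial a'+(\pi(b)a')\partial a,\qquad \pi(ab)=a\pi(b),\\
[b,ab']=(\pi(b)a)b'+a[b,b'],\qquad [b,b']+[b',b]=\partial\langle b,b'\rangle,\\
\langle ab,b'\rangle=a\langle b,b'\rangle-\pi(b)\pi(b')a,\qquad
\pi(b)\langle b',b''\rangle=\langle[b,b'],b''\rangle+\langle b',[b,b'']\rangle,\\
\partial(aa')=a\partial a'+a'\partial a,\qquad
[b,\partial a]=\partial(\pi(b)a),\qquad \langle b,\partial a\rangle=\pi(b)a
\end{gather*}
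for $a,a'\in A$ and $b,b',b''\in B$.
\end{de}

Put $C=A\oplus B$, with $A$ of weight $0$ and $B$ of weight $1$. Write
$$b_0b'=[b,b'],\qquad b_0a=-a_0b=\pi(b)a,\qquad b_1b'=\langle b,b'\rangle,$$
and let all other products $u_iv$ ($u,v\in C$, $i\ge0$) be zero. The quotient
$B/A\partial A$ is a Lie $A$-algebroid \cite{br}. A {\em module} for it is a
vector space $U$ which is a unital $A$-module and a module for the Lie algebra
$B/A\partial A$, such that
$$b(aw)-a(bw)=(b_0a)w,\qquad a(bw)=(ab)w\qquad (a\in A,\ b\in B,\ w\in U).$$

Let $\Lie$ be the quotient of $C\otimes\C((z))$ by the span of the elements
$\partial a\otimes F+a\otimes F'$, with the bracket
$$[u\otimes F,v\otimes G]=u_0v\otimes FG+u_1v\otimes F'G.$$
Let $\Lie^{\ge0}$ be the image of $C\otimes\C[[z]]$. The vertex algebra $V_B$
is defined by the following result of \cite{gms}, in the form given in
\cite{ly1}.

\begin{thm}\label{tVB}
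{\rm(a)} $\Lie$ is a Lie algebra, and
$V_\Lie=\cU(\Lie)\otimes_{\cU(\Lie^{\ge0})}\C$ is an $\N$-graded vertex algebra.
It is generated by $C$, embedded by $u\mapsto(u\otimes z^{-1})\vac$, and
$u\otimes F$ acts on it as $\Res_zF(z)Y(u,z)$. The weights and the products
$u_iv$ $(i\ge0)$ on $C$ are the given ones, and $\D a=\partial a$ for $a\in A$.

{\rm(b)} Let $E\subset V_\Lie$ be the span of $e-\vac$ and of all $a_{-1}v-av$
with $a\in A$, $v\in C$. Then $I_B=\cU(\Lie)\C[\D]E$ is a graded ideal, and
$V_B=V_\Lie/I_B$ satisfies $(V_B)_{(0)}=A$ and $(V_B)_{(1)}=B$.
\end{thm}

In \cite{ly1}, $\C[z,z^{-1}]$ stands in place of $\C((z))$. This makes no
difference. The Lie algebra axioms use only the Leibniz rule for $d/dz$, and in
both versions the image of $C\otimes z^{-1}\C[z^{-1}]$ is a subalgebra
complementary to $\Lie^{\ge0}$, so the induced modules agree.

\begin{rem}
An automorphism of the vertex algebroid is a linear bijection of $C$ preserving
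$A$, $B$ and all the operations. It acts on $\Lie$ and on $V_\Lie$ and preserves
$E$, so it extends to $V_B$. The extension is unique because $C$ generates.
Conversely, a grading-preserving automorphism of $V_B$ restricts to one of the
algebroid, whose operations are vertex algebra products. Thus the two
automorphism groups coincide, as was observed in \cite{ly2}.
\end{rem}

\section{Construction and classification of graded simple twisted modules}

From now on $V=V_B$, and $g$ is a grading-preserving automorphism of $V$ of
finite order $T$. Let $V^r$, $A^r$, $B^r$, $C^r$ be the eigenspaces of $g$ for
the eigenvalue $e^{2\pi\sqrt{-1}\,r/T}$. Superscripts are read modulo $T$, and in
the fraction $r/T$ we always take $0\le r<T$. A vector is {\em homogeneous} if it
lies in some $V^r\cap V_{(n)}$.

A {\em $g$-twisted $V$-module} (see \cite{flm,dlm}) is a vector space $M$ with a
linear map $u\mapsto Y_M(u,x)=\sum_{m\in\frac1T\Z}u_mx^{-m-1}$ such that
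$Y_M(\vac,x)=1$ and, for $u\in V^r$ and $v\in V$, we have
$Y_M(u,x)M\subset x^{-r/T}M((x))$ and
\begin{multline}\label{ejacobi}
x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)Y_M(u,x_1)Y_M(v,x_2)
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)Y_M(v,x_2)Y_M(u,x_1)\\
=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)\Big(\frac{x_2+x_0}{x_1}\Big)^{r/T}
Y_M(Y(u,x_0)v,x_2).
\end{multline}
In components, for $p\in\Z$, $s\in\frac rT+\Z$ and $t\in\frac1T\Z$,
\begin{equation}\label{ecomp}
\sum_{m\ge0}\binom sm(u_{p+m}v)_{s+t-m}
=\sum_{m\ge0}(-1)^m\binom pm\big(u_{p+s-m}v_{t+m}-(-1)^pv_{p+t-m}u_{s+m}\big).
\end{equation}
The module is {\em graded} if $M=\coprod_{n\in\frac1T\Z}M(n)$ and each $u_m$ has
degree $\wt u-m-1$. It is {\em $\frac1T\N$-graded} if also $M(n)=0$ for $n<0$.
Such a module is {\em graded simple} if it is nonzero and has no graded
submodules other than $0$ and $M$. In that case we shift the grading so that
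$M(0)\ne0$.

We call the operators $u_m$ with $u\in C$ homogeneous the {\em $C$-modes}. We
write $o(u)=u_{\wt u-1}$ for the mode of degree zero and extend $o$ linearly.

\begin{lem}\label{lgen}
Let $M$ be a graded $g$-twisted $V$-module. Suppose that a subspace
$W\subset M(n)$ is killed by the $C$-modes of negative degree and preserved by
those of degree zero. Then the submodule generated by $W$ is graded, lies in
degrees $\ge n$, and has degree-$n$ subspace $W$.
\end{lem}

\begin{proof}
By (\ref{ecomp}) with $p=0$, the $C$-modes span a graded Lie algebra. So the
space $W'$ generated from $W$ by the $C$-modes of positive degree is preserved
by all $C$-modes. If the modes of homogeneous $u$ and $v$ preserve $W'$, then so
do those of every $u_pv$, by (\ref{ecomp}) and descending induction on $p$.
Since $C$ generates $V$, $W'$ is a submodule.
\end{proof}

Next we describe the twisted module in which the construction takes place. Let
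$U$ be a vector space. Let $\cP$ be the space of linear maps
$P(z):V\to U[z,z^{-1}]$ for which the degree of $P(z)v$ is bounded above
independently of $v$. Expanding powers of $1+z$ in $\C[[z]]$, set
$$\cK^r=\bigcup_{k\in\frac rT+\Z}(1+z)^{-k}\cP\ \subset\ \Hom(V,U((z))).$$
Expansion at $z=-1$ gives a well-defined linear map
$$\iota:\cK^r\to x^{-r/T}\Hom(V,U)((x)),\qquad
(1+z)^{-k}P(z)\mapsto x^{-k}P(-1+x),$$
where $P(-1+x)$ is a power series in $x$. It turns multiplication by $(1+z)^k$
into multiplication by $x^k$, and $d/dz$ into $d/dx$. If $K\in\cK^r$ does not
vanish on a vector $v$, then neither does $\iota K$.

We say that $f\in\Hom(V,U)$ is {\em algebraic in} $u\in V^r$ if the composite
$fY(u,z)$ lies in $\cK^r$. In this case we put
$$Y_R(u,x)f=\iota\big(fY(u,z)\big).$$
Let $R(U)$ be the space of those $f$ that are algebraic in all homogeneous $u$.

\begin{prop}\label{pregular}
{\rm(a)} If $f$ is algebraic in all homogeneous $u\in C$, then $f\in R(U)$.

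{\rm(b)} $(R(U),Y_R)$ is a $g$-twisted $V$-module.

{\rm(c)} The spaces $R(U)(n)=\{f\in R(U)\mid fH=-nf\}$, $n\in\frac1T\Z$, are the
homogeneous subspaces of a graded submodule.
\end{prop}

\begin{proof}
Let $f$ be algebraic in $u\in V^r$ and in $v\in V^{r'}$. Choose
$k\in\frac rT+\Z$ and $l\in\frac{r'}T+\Z$ such that $(1+z)^kfY(u,z)$ and
$(1+z)^lfY(v,z)$ lie in $\cP$. With $N$ and $Q$ as in (\ref{eQ}), set
$$\Gamma(z_1,z_2)=(1+z_1)^k(1+z_2)^l\,fQ(z_1,z_2).$$
The first expression for $Q$ bounds the powers of $z_1$ in $\Gamma$ from above,
and the second bounds those of $z_2$. So $\Gamma$ maps $V$ into
$U[z_1^{\pm1},z_2^{\pm1}]$, with degrees bounded above. We may therefore form
$$\tilde\Gamma(x_1,x_2)=\Gamma(-1+x_1,-1+x_2)\in\Hom(V,U)[[x_1,x_2]].$$

(a) By (\ref{eQ2}),
$$(1+z+x_0)^k(1+z)^lx_0^N\,fY(Y(u,x_0)v,z)=\Gamma(z+x_0,z)\in\cP[[x_0]].$$
Dividing by $(1+z+x_0)^k(1+z)^l$, expanded in nonnegative powers of $x_0$, we see
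that $f$ is algebraic in every $u_nv$. Since $C$ generates $V$, this proves (a).
Applying $\iota$ to the coefficients of the powers of $x_0$, we also get
\begin{equation}\label{eassoc}
(x_2+x_0)^kx_2^lx_0^N\,Y_R(Y(u,x_0)v,x_2)f=\tilde\Gamma(x_2+x_0,x_2).
\end{equation}

(b) Write $\Gamma(z,z_2)$ using the second expression for $Q$. As
$(1+z_2)^lfY(v,z_2)\in\cP$, we may substitute $z_2=-1+x_2$ to obtain
$$(1+z)^k(1+z-x_2)^Nx_2^l\,\big(Y_R(v,x_2)f\big)Y(u,z)
=\Gamma(z,-1+x_2)\in\cP[[x_2]].$$
Since $1+z-x_2$ is invertible in $\C[(1+z)^{\pm1}][[x_2]]$, every coefficient of
$Y_R(v,x_2)f$ is algebraic in $u$. Hence $Y_R$ preserves $R(U)$. Applying
$\iota$, and then exchanging the roles of $u$ and $v$, we get
\begin{equation}\label{ecomm}
\begin{split}
\tilde\Gamma(x_1,x_2)&=x_1^kx_2^l(x_1-x_2)^N\,Y_R(u,x_1)Y_R(v,x_2)f\\
&=x_1^kx_2^l(x_1-x_2)^N\,Y_R(v,x_2)Y_R(u,x_1)f.
\end{split}
\end{equation}
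Now multiply the identity
$$x_0^{-1}\delta\Big(\frac{x_1-x_2}{x_0}\Big)
-x_0^{-1}\delta\Big(\frac{x_2-x_1}{-x_0}\Big)
=x_1^{-1}\delta\Big(\frac{x_2+x_0}{x_1}\Big)$$
by $x_0^{-N}x_1^{-k}x_2^{-l}\tilde\Gamma(x_1,x_2)$. Use (\ref{ecomm}) on the
left. On the right, replace $\tilde\Gamma(x_1,x_2)$ by
$\tilde\Gamma(x_2+x_0,x_2)$ and use (\ref{eassoc}). As $k\in\frac rT+\Z$, the
result is (\ref{ejacobi}) applied to $f$. The other axioms are clear.

(c) If $f\in R(U)(n)$ and $u$ is homogeneous, then (\ref{eH}) gives
$$fY(u,z)H=-\Big(n+\wt u+(1+z)\frac d{dz}\Big)fY(u,z).$$
Applying $\iota$, we find $(u_mf)H=-(n+\wt u-m-1)\,u_mf$.
\end{proof}

We turn to the degree-zero subspaces. The fixed-point space $B^0$ is a vertex
$A^0$-algebroid, so $B^0/A^0\partial A^0$ is a Lie $A^0$-algebroid.

\begin{de}
A module $U$ for the Lie $A^0$-algebroid $B^0/A^0\partial A^0$ is
{\em $g$-compatible} if
\begin{equation}\label{ecompatible}
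(aa')U=0,\qquad \Big(ab-\big(1-\tfrac rT\big)a_0b\Big)U=0
\end{equation}
for all $a\in A^r$, $a'\in A^{T-r}$ and $b\in B^{T-r}$ with $0<r<T$.
\end{de}

Extend the action of $C^0$ on $U$ by zero on the other eigenspaces. Then a
$g$-compatible module is the same thing as a linear map $\rho:C\to\End U$,
vanishing on $C^r$ for $r\ne0$, such that
\begin{align}
&\rho(e)=1,\qquad \rho(\partial a)=0 &&(a\in A^0),\label{er1}\\
&[\rho(u),\rho(v)]=\rho(u_0v) &&(u,v\in C^0),\label{er2}\\
&\rho(av)=\rho(v)\rho(a)+\big(1-\tfrac rT\big)\rho(a_0v)
&&(a\in A^r,\ v\in C).\label{er3}
\end{align}
Indeed, (\ref{er3}) reads $0=0$ for homogeneous $v\notin C^{T-r}$. For
$v\in C^{T-r}$ it is (\ref{ecompatible}) if $r\ne0$. If $r=0$ it is equivalent,
given (\ref{er2}), to $\rho(av)=\rho(a)\rho(v)$, which together with
(\ref{er1}) gives $\rho(A^0\partial A^0)=0$.

\begin{prop}\label{ptop}
If $M$ is a $\frac1T\N$-graded $g$-twisted $V$-module, then
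$\rho(u)=o(u)|_{M(0)}$ makes $M(0)$ a $g$-compatible module.
\end{prop}

\begin{proof}
For $r\ne0$, an element of $C^r$ has no mode of degree zero, so $\rho(C^r)=0$.
We have $e=\vac$ in $V$, and (\ref{ecomp}) with $v=\vac$, $p=-2$, $s=t=0$ gives
$o(\partial a)=0$. The choice $p=0$, $s=\wt u-1$, $t=\wt v-1$ gives
(\ref{er2}). Finally, take $u=a\in A^r$, $p=-1$, $s=\frac rT-1$ and
$t=\wt v-\frac rT$. The left side of (\ref{ecomp}) is
$o(av)+(\frac rT-1)o(a_0v)$. On the right, $v_{t+m}$ has negative degree and
$a_{s+m}$ has degree $-\frac rT-m$. So on $M(0)$ the right side is
$\rho(v)\rho(a)$, and (\ref{er3}) follows.
\end{proof}

The next proposition is the heart of the converse. The map $\phi$ in it plays
the role of $v\mapsto o(v)|_{M(0)}$ for the module $M$ that we want to construct.

\begin{prop}\label{pphi}
Let $(U,\rho)$ be $g$-compatible. There is a linear map $\phi:V\to\End U$ with
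$\phi(\vac)=1$ and $\phi H=0$ such that, for homogeneous $u\in C^r$ and all
$v\in V$,
\begin{equation}\label{ephi}
(1+z)^{\wt u-1+r/T}\,\phi(Y(u,z)v)\ \in\
\frac{\phi(v)\rho(u)}{1+z}+z^{-1}(\End U)[z^{-1}].
\end{equation}
\end{prop}

\begin{proof}
We first construct $\phi$ on $V_\Lie$. Put $\theta=(1+z)\,d/dz$ and
$$\cO^r=(1+z)^{r/T}z^{-1}\C[z^{-1}],\qquad\text{so that}\qquad
\C((z))=\cO^r\oplus\C[[z]].$$
The space $\cO^r$ is spanned by the functions $(1+z)^sz^{-n}$ with
$s\in\frac rT+\Z$, $n\in\Z$ and $0\le s<n$. Hence
$\cO^r\cO^{r'}\subset\cO^{r+r'}$ and $\theta\cO^r\subset\cO^r$. Each
$F\in\cO^r$ has a value $F(-1)$, which is multiplicative in $F$, and
$(\theta F)(-1)=0$.

For homogeneous $u\in C$ and $F\in\C((z))$, let $u[F]$ be the image of
$u\otimes(1+z)^{\wt u-1}F$ in $\Lie$. In this notation the defining relations
and the bracket of $\Lie$ become
\begin{equation}\label{erel}
(\partial a)[F]+a[\theta F]=0,\qquad
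\big[u[F],v[G]\big]=(u_0v)[FG]+(u_1v)[(\theta F)G].
\end{equation}
Let $\n$ be the span of all $u[F]$ with $u\in C^r$, $F\in\cO^r$ and $0\le r<T$.
By (\ref{erel}), it is a subalgebra. The linear relations in (\ref{erel})
respect the decomposition
$$C\otimes\C((z))=\Big(\bigoplus_rC^r\otimes\cO^r\Big)\oplus\big(C\otimes\C[[z]]\big).$$
So $\Lie=\n\oplus\Lie^{\ge0}$, and the relations in $\n$ are just those with
$a\in A^r$ and $F\in\cO^r$. By (\ref{er1}) and (\ref{er2}),
$$\chi(u[F])=F(-1)\rho(u)$$
is therefore a well-defined representation of $\n$ on $U$. By the P-B-W theorem,
$V_\Lie$ is the free $\cU(\n)$-module on $\vac$. So there is a unique linear map
$\phi:V_\Lie\to\End U$ with $\phi(\vac)=1$ and
\begin{equation}\label{erec}
\phi(\xi v)=-\phi(v)\chi(\xi)\qquad(\xi\in\n,\ v\in V_\Lie).
\end{equation}
Taking $\xi=u[(1+z)^{r/T}z^{-n}]$ with $n\ge1$ shows that the coefficient of
$z^{n-1}$ on the left of (\ref{ephi}) is $(-1)^{n-1}\phi(v)\rho(u)$. This proves
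(\ref{ephi}) on $V_\Lie$. From (\ref{eH}) we get $[H,u[F]]=-u[\theta F]$, and
$\chi(u[\theta F])=0$. Thus $\phi H$ also satisfies (\ref{erec}). As it kills
$\vac$, it is zero.

It remains to show that $\phi(I_B)=0$. The constant term of (\ref{ephi}) for
$v=\vac$ gives $\phi=\rho$ on $C$. For $u=a\in A^r$ and $v\in C$ it then gives
$$\phi(a_{-1}v)+\big(\tfrac rT-1\big)\rho(a_0v)=\rho(v)\rho(a).$$
By (\ref{er1}) and (\ref{er3}), $\phi(E)=0$. Since $E$ is graded and
$\phi(\D v)=-(\wt v)\phi(v)$, we have $\phi(\C[\D]E)=0$.

Finally, $E$ is stable under $\Lie^{\ge0}$. This is Lemma 4.2 of \cite{ly1}, and
here is a short proof. For $u,v\in C$, $a\in A$ and $i\ge0$, the commutator
formula
$$u_i(a_{-1}v)=a_{-1}(u_iv)+(u_0a)_{i-1}v$$
holds in $V_\Lie$. It also holds in $V_B$, where it is an identity in $C$ with
$(-1)$-products read as multiplication by $A$. Subtracting the two gives
$u_i(a_{-1}v-av)\in E$. Also $u_i(e-\vac)=u_ie=0$. As $[\D,u_i]=-iu_{i-1}$, the
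space $\C[\D]E$ is stable under $\Lie^{\ge0}$ too. Hence
$I_B=\cU(\n)\C[\D]E$, and $\phi(I_B)=0$ by (\ref{erec}).
\end{proof}

For $w\in U$, define $f_w\in\Hom(V,U)$ by $f_w(v)=\phi(v)w$.

\begin{thm}\label{texist}
Let $U$ be $g$-compatible. The maps $f_w$ lie in $R(U)$ and generate a
$\frac1T\N$-graded $g$-twisted $V_B$-module $L_g(U)$. The map $w\mapsto f_w$ is
an isomorphism of Lie algebroid modules from $U$ onto $L_g(U)(0)$, and every
nonzero graded submodule of $L_g(U)$ has a nonzero degree-zero subspace.
\end{thm}

\begin{proof}
For homogeneous $u\in C^r$, (\ref{ephi}) says that
$$f_wY(u,z)\in(1+z)^{-\wt u}f_{\rho(u)w}+(1+z)^{1-r/T-\wt u}\,\cP,$$
where the first term is zero unless $r=0$. So $f_w\in R(U)$ by Proposition
\ref{pregular}(a), and $f_w$ has degree zero because $\phi H=0$. Applying $\iota$
gives
$$x^{\wt u}\,Y_R(u,x)f_w\in f_{\rho(u)w}+x^{1-r/T}\Hom(V,U)[[x]].$$
The coefficient of $x^d$ in $x^{\wt u}Y_R(u,x)$ is the mode of degree $d$, and
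$1-r/T>0$. Thus the $C$-modes of negative degree kill $f_w$, and
$o(u)f_w=f_{\rho(u)w}$. The map $w\mapsto f_w$ is injective since
$f_w(\vac)=w$. By Lemma \ref{lgen}, $L_g(U)$ is $\frac1T\N$-graded with
degree-zero subspace $U$.

Let $W$ be a graded submodule and $0\ne f\in W$. Choose a homogeneous $v$ with
$f(v)\ne0$. Then $fY(v,z)\vac\ne0$, so $(Y_R(v,x)f)(\vac)\ne0$. Hence some
$W(n)$ contains an $h$ with $h(\vac)\ne0$. From $0=h(H\vac)=-nh(\vac)$ we get
$n=0$.
\end{proof}

We can now prove the classification theorem of Li and Yamskulna.

\begin{thm}\label{tmain}
Let $U$ run through representatives of the isomorphism classes of simple modules
for the Lie $A^0$-algebroid $B^0/A^0\partial A^0$ that satisfy
{\rm(\ref{ecompatible})}. Then the modules $L_g(U)$ represent each isomorphism
class of $\frac1T\N$-graded simple $g$-twisted $V_B$-modules exactly once.
Moreover, $M\mapsto M(0)$ is an equivalence between these two categories of
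simple modules.
\end{thm}

\begin{proof}
Let $U$ be simple. By Theorem \ref{texist}, a nonzero graded submodule of
$L_g(U)$ meets $U$ nontrivially. It therefore contains $U$ and equals $L_g(U)$.
So $L_g(U)$ is graded simple.

Let $M$ be graded simple. By Proposition \ref{ptop}, $M(0)$ is $g$-compatible.
A nonzero Lie algebroid submodule of $M(0)$ generates $M$, so it equals $M(0)$ by
Lemma \ref{lgen}. Thus $M(0)$ is simple.

Let $M'$ also be graded simple, and let $\psi:M(0)\to M'(0)$ be an isomorphism.
By Lemma \ref{lgen}, the graph of $\psi$ generates a graded submodule
$W\subset M\oplus M'$ whose degree-zero subspace is that graph. The graded
submodules $W\cap M$ and $W\cap M'$ vanish in degree zero, so they are zero. Both
projections of $W$ are therefore isomorphisms, and $W$ is the graph of an
isomorphism $M\to M'$ extending $\psi$. The extension is unique because $M(0)$
generates $M$. In particular $M\cong L_g(M(0))$.

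Conversely, an isomorphism $M\to M'$, graded or not, restricts to an isomorphism
$M(0)\to M'(0)$. Indeed, $M(0)$ is the common kernel of the $C$-modes of negative
degree: this kernel is graded and preserved by the $C$-modes of degree zero, and
by Lemma \ref{lgen} its part of any degree $n>0$ generates a proper graded
submodule, hence is zero.
\end{proof}

\begin{rem}
In \cite{ly2}, $L_g(U)$ is defined as follows. One induces $U$ to a module
$M_g(U)$ for the twisted loop algebra of $C$ and divides by the largest graded
submodule that vanishes in degree zero. The $C$-modes make our module a graded
quotient of $M_g(U)$ with degree-zero subspace $U$, and by the proof of Lemma
\ref{lgen} a subspace stable under the $C$-modes is a $V_B$-submodule. The last
assertion of Theorem \ref{texist} then shows that the two definitions of
$L_g(U)$ agree. For $g=1$, condition (\ref{ecompatible}) is empty, and Theorem
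\ref{tmain} is the classification of $\N$-graded simple $V_B$-modules in
\cite{ly1}.
\end{rem}

\end{document}
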